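\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}

\title[Two rotating chords inscribe any cyclic quadrilateral]{Two rotating chords inscribe any cyclic quadrilateral\\ in a smooth convex curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Akopyan and Avvakumov that a closed convex $C^1$-curve passes through the vertices of a cyclic quadrilateral of any prescribed shape. For rectangles the proof covers all closed convex curves.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{copy} of a quadrilateral $Q$ is its image under an orientation-preserving similarity. We say that $Q$ can be \emph{inscribed} in a curve if the curve contains the four vertices of a copy of $Q$. The quadrilaterals that can be inscribed in a circle are called \emph{cyclic}.

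Is any smooth convex curve more restrictive than the circle? A.~Akopyan and S.~Avvakumov~\cite{AA} and, independently, B.~Matschke~\cite{Mat} showed that none is. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}\label{thm:main}
If $\gamma$ is a closed convex $C^1$-curve and $Q$ is a cyclic quadrilateral, then $Q$ can be inscribed in $\gamma$.
\end{theorem}

For curves with corners this is false in general, and thin triangles give counterexamples~\cite{AA,Mat}. Corners do no harm when $Q$ is a rectangle, and we also recover this second result of~\cite{AA}.

\begin{theorem}\label{thm:rect}
If $\gamma$ is a closed convex curve and $Q$ is a rectangle, then $Q$ can be inscribed in $\gamma$.
\end{theorem}

The question was raised by V.~Makeev~\cite{Mak} as a relative of Toeplitz' Square Peg problem, whose history is told in~\cite{survey}. Matschke~\cite{Mat} extended Theorem~\ref{thm:rect} to isosceles trapezoids. Later J.~Greene and A.~Lobb inscribed all rectangles~\cite{GL1}, and then all cyclic quadrilaterals~\cite{GL2}, in all smooth Jordan curves. For recent work on less regular curves see~\cite{AI,Bar}. We do not reprove these extensions.

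The earlier proofs are of two kinds. In~\cite{AA} and~\cite{Mat} three vertices of $Q$ slide along $\gamma$, and by an observation of R.~Karasev~\cite{Kar} the path of the fourth vertex has the same signed area as $\gamma$. To exploit this, one makes the path smooth by a generic perturbation, arranges that it lies outside $\gamma$, and shows by a case analysis that it has no self-intersections. The proof in~\cite{GL2} uses Lagrangian surgery and the theorem of Polterovich and Viterbo on Maslov numbers of Lagrangian tori.

We keep all four vertices on $\gamma$ and let the ratio of the diagonals vary instead. Take two chords that meet at the same angle, and divide each other in the same proportions, as the diagonals of $Q$, and rotate this pair through a full turn. Their common point $p$ traces a closed path. Holditch's formula computes the signed area of this path from either chord. Comparing the two answers, we find a moment at which the products of the parts into which $p$ cuts the two chords are equal. At that moment the chords are the diagonals of a copy of $Q$. No genericity is needed, and it does not matter whether the path of $p$ crosses itself.

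Several ingredients are old. A.~Emch~\cite{Emch} inscribed a square in an oval by rotating two perpendicular chords that bisect each other. He concluded by noting that a quarter turn exchanges the chords, a symmetry which other quadrilaterals lack. The area formula goes back to H.~Holditch~\cite{Hol}, see also~\cite{Bro}. Area identities were brought to peg problems by Karasev~\cite{Kar} and T.~Tao~\cite{Tao}, and a related one is due to R.~Schwartz~\cite{Sch}. Our description of $Q$ by two proportions and an angle, together with the intersecting chords theorem, is the one used in~\cite{GL2}. What we add is the extension of Emch's construction to arbitrary proportions and angles (Lemma~\ref{lem:cross}), and the observation that Holditch's formula then replaces the missing symmetry.

\section{The case of strictly convex $C^1$-curves}\label{sec:strict}

As usual, a closed convex curve is the boundary of a compact convex set with non-empty interior, and it is \emph{strictly convex} if it contains no segment. All $C^1$-curves are regular, so a convex one has a single supporting line at each point. We first treat the following special case.

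\begin{theorem}\label{thm:strict}
If $\gamma$ is a closed strictly convex $C^1$-curve and $Q$ is a cyclic quadrilateral, then $Q$ can be inscribed in $\gamma$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:rect} will follow by approximation in Section~\ref{sec:limit}. For now fix $\gamma$ and $Q$ as in Theorem~\ref{thm:strict}, let $K$ be the convex set bounded by $\gamma$, and identify the plane with $\mathbb C$.

Label the vertices of $Q$ counterclockwise by $a,b,c,d$ and let $p$ be the common point of the diagonals. Then
\begin{equation}\label{eq:cross}
\begin{aligned}
a&=p+s\ell e^{i\theta}, &\qquad b&=p+tm e^{i(\theta+\varphi)},\\
c&=p-(1-s)\ell e^{i\theta}, &\qquad d&=p-(1-t)m e^{i(\theta+\varphi)},
\end{aligned}
\end{equation}
where $\ell,m>0$ are the lengths of the diagonals, $s,t\in(0,1)$, and $\varphi\in(0,\pi)$.

From now on $s$, $t$, $\varphi$ are fixed, while $p$, $\theta$, $\ell$, $m$ are allowed to vary. Four points of $\gamma$ of the form~\eqref{eq:cross}, with $\ell,m>0$, will be called a \emph{cross} with \emph{center} $p$ and \emph{direction} $\theta$, see Figure~\ref{fig:cross}. A cross is a copy of $Q$ as soon as its ratio $\ell/m$ is the same as that of $Q$. Since $Q$ is cyclic, its diagonals satisfy the intersecting chords relation $|pa|\cdot|pc|=|pb|\cdot|pd|$, that is,
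\begin{equation}\label{eq:goal}
s(1-s)\,\ell^2=t(1-t)\,m^2 .
\end{equation}
This equation determines $\ell/m$. So it suffices to find a cross satisfying~\eqref{eq:goal}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[thick] (0,0) ellipse (2.4 and 1.5);
\draw (-2.313,0.4) -- (2.313,0.4);
\draw (0.7,-1.435) -- (0.7,1.435);
\draw[dashed] (3.021,-1.2) -- (1.649,1.9);
\draw[dashed] (-3.021,-1.2) -- (-1.649,1.9);
\fill (2.313,0.4) circle (1.5pt) node[right] {$a$};
\fill (0.7,1.435) circle (1.5pt) node[above] {$b$};
\fill (-2.313,0.4) circle (1.5pt) node[left] {$c$};
\fill (0.7,-1.435) circle (1.5pt) node[below] {$d$};
\fill (0.7,0.4) circle (1.5pt) node[below left] {$p$};
\node at (-1.6,-1.45) {$\gamma$};
\end{tikzpicture}
\caption{A cross, and the tangents to $\gamma$ at $a$ and $c$.}\label{fig:cross}
\end{figure}

\begin{lemma}\label{lem:cross}
For every $\theta$ there is exactly one cross with direction $\theta$. Its four points are $C^1$-functions of $\theta$.
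\end{lemma}

We prove this lemma in Section~\ref{sec:cross}. The second lemma is the classical formula of Holditch, in the version for a chord of variable length. Write $u\times v$ for the determinant of two plane vectors, and denote the signed area of a $2\pi$-periodic $C^1$-path $z(\theta)$ by
\[
S(z)=\frac12\int_0^{2\pi} z\times z'\,d\theta .
\]

\begin{lemma}\label{lem:holditch}
Let $a(\theta)$ and $c(\theta)$ be $2\pi$-periodic $C^1$-paths on $\gamma$. Suppose that the vector $a-c$ has length $\ell(\theta)>0$ and rotates counterclockwise with unit angular speed. Then the path $p=(1-s)a+sc$ satisfies
\[
\area K-S(p)=\frac12\int_0^{2\pi}s(1-s)\,\ell^2\,d\theta .
\]
\end{lemma}

\begin{proof}
Let $o$ be an interior point of $K$. Moving $c$ to $o$ along a segment deforms $a-c$ into $a-o$ through non-zero vectors. Hence $a$ goes once counterclockwise around $\gamma$. Any backtracking cancels in the integral, so $S(a)=\area K$ by Green's formula. In the same way $S(c)=\area K$. It remains to integrate the identity
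\[
(1-s)\,a\times a'+s\,c\times c'-p\times p'=s(1-s)\,(a-c)\times(a-c)'=s(1-s)\,\ell^2,
\]
in which the first equality follows by expanding $p\times p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Consider the crosses given by Lemma~\ref{lem:cross}. By uniqueness they are $2\pi$-periodic in $\theta$. Their center is $p=(1-s)a+sc=(1-t)b+td$. Applying Lemma~\ref{lem:holditch} to the chord $ac$, and then to the chord $bd$ with $t$ in place of $s$, we get
\[
\int_0^{2\pi}s(1-s)\,\ell^2\,d\theta=2\bigl(\area K-S(p)\bigr)=\int_0^{2\pi}t(1-t)\,m^2\,d\theta .
\]
Two continuous functions with the same integral agree somewhere. So~\eqref{eq:goal} holds for some $\theta$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:rect}}\label{sec:limit}

As in~\cite{AA,Mat}, we pass to a limit. Let $\gamma=\partial K$ be any closed convex curve and let $Q$ be a cyclic quadrilateral. Choose convex sets $K_n\supset K$, bounded by strictly convex $C^1$-curves, that converge to $K$ in the Hausdorff metric.\footnote{For instance, enclose $K$ in a nearby polygon $\{L_1\le0,\dots,L_k\le0\}$, where the $L_j$ are affine functions, and take the set $\{\sum_j e^{NL_j}\le k\}$ with $N$ large.} By Theorem~\ref{thm:strict}, each $\partial K_n$ contains the vertices of a copy $Q_n=a_nb_nc_nd_n$ of $Q$.

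Passing to a subsequence, we may assume that the vertices of $Q_n$ and the directions of its diagonals converge. The limits of the vertices lie on $\gamma$. Either they form a copy of $Q$, and we are done, or $Q_n$ shrinks to a point $z\in\gamma$. We must exclude the second possibility.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $Q_n$ shrinks to $z$. The line $a_nc_n$ meets $K_n$, and hence $K$, only within the segment $a_nc_n$, whose length tends to $0$. So the limit of these lines cannot pass through the center of a disc contained in $K$, and therefore it supports $K$ at $z$. The same holds for the limit of the lines $b_nd_n$. We have found two supporting lines at $z$ that make the angle $\varphi\in(0,\pi)$, which is impossible for a $C^1$-curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
The rectangle $Q_n$ is the intersection of two perpendicular strips, and $K_n$ lies in their union. Indeed, let $w$ be a point outside both strips. The vertex of $Q_n$ nearest to $w$ is interior to the triangle spanned by $w$ and the two neighbouring vertices. As this vertex lies on $\partial K_n$, we have $w\notin K_n$.

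If $Q_n$ shrank to a point, the bounded set $K$ could be covered by two arbitrarily thin strips, and so it would have zero area.
\end{proof}

\section{Proof of Lemma~\ref{lem:cross}}\label{sec:cross}

We return to the setting of Section~\ref{sec:strict} and fix $\theta$. Give the point $xe^{i\theta}+ye^{i(\theta+\varphi)}$ the coordinates $(x,y)$, and call the two axes horizontal and vertical. Let the segments $I$ and $J$ be the ranges of $x$ and $y$ on $K$. For $y\in J$ and $x\in I$, write the horizontal and vertical sections of $K$ as
\[
[C(y),A(y)]\times\{y\}\qquad\text{and}\qquad \{x\}\times[D(x),B(x)].
\]
By strict convexity a section meets $\gamma$ only in its endpoints, and it is a single point exactly when its line supports $K$. The functions $A,B,C,D$ are continuous. They are $C^1$ in the interiors of their domains, where the sections are transversal to $\gamma$. Define
\[
f=(1-s)A+sC\colon J\to I,\qquad g=(1-t)B+tD\colon I\to J .
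\]

\smallskip
\noindent\emph{Crosses are fixed points.}
The center $p=(x,y)$ of a cross with direction $\theta$ determines this cross and satisfies
\begin{equation}\label{eq:system}
x=f(y),\qquad y=g(x).
\end{equation}
Conversely, a solution $p$ of~\eqref{eq:system} lies in $K$ and divides the two sections through it in the proportions $s:(1-s)$ and $t:(1-t)$. If $p$ were on $\gamma$, it would be an endpoint of both sections. Both would then be single points, giving two supporting lines at $p$. So $p$ is interior to $K$, and the endpoints of the two sections form a cross.

\smallskip
\noindent\emph{At every solution $|f'g'|<1$.}
For this computation move the origin to the solution, and take all derivatives at $0$. The cross consists of the points
\[
a=(s\ell,\,0),\qquad b=(0,\,tm),\qquad c=(-(1-s)\ell,\,0),\qquad d=(0,\,-(1-t)m).
\]
The tangents to $\gamma$ at $a$ and $c$ are the lines $x=s\ell+A'y$ and $x=-(1-s)\ell+C'y$. By strict convexity, $b$ and $d$ lie strictly to the left of the first line and strictly to the right of the second (Figure~\ref{fig:cross}). These four conditions read
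\[
-\frac{\ell}{tm}<\frac{A'}{s}<\frac{\ell}{(1-t)m},\qquad\qquad
-\frac{\ell}{(1-t)m}<\frac{C'}{1-s}<\frac{\ell}{tm}.
\]
Adding them and multiplying by $s(1-s)$ gives the first of the inequalities
\[
|f'|<\frac{s(1-s)\,\ell}{t(1-t)\,m},\qquad\qquad |g'|<\frac{t(1-t)\,m}{s(1-s)\,\ell}.
\]
The second follows by exchanging the roles of the two chords. Their product is $|f'g'|<1$.

\smallskip
\noindent\emph{There is exactly one solution.}
The solutions of~\eqref{eq:system} correspond to the zeros of the continuous function $h(x)=x-f(g(x))$ on $I$. Since $f$ takes values in $I$, we have $h\le0$ at the left end of $I$ and $h\ge0$ at the right end, so a zero exists. At every zero $h'=1-f'g'>0$. Thus the zeros are isolated, and at each of them $h$ passes from negative to positive values. This cannot happen at two consecutive zeros, so the zero is unique.

\smallskip
\noindent\emph{The solution is $C^1$ in $\theta$.}
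Now let $\theta$ vary. Both chords of the cross are transversal to $\gamma$, so near the solution $A,C$ are $C^1$-functions of $(y,\theta)$ and $B,D$ are $C^1$-functions of $(x,\theta)$. The Jacobian of $(x-f,\,y-g)$ with respect to $(x,y)$ is $1-f'g'\ne0$. By the implicit function theorem the solution extends to a $C^1$-family of solutions for nearby $\theta$, and by uniqueness there are no others. Hence the center, and with it the points $a,b,c,d$, are $C^1$-functions of $\theta$. \qed

\begin{remark}
Lemma~\ref{lem:cross} holds for all $s,t\in(0,1)$ and $\varphi\in(0,\pi)$, and the hypothesis that $Q$ is cyclic enters the proof only through~\eqref{eq:goal}. Strict convexity cannot be dropped from the lemma: if $\gamma$ contains two long parallel segments, a rectangle may slide along them without turning.
\end{remark}

\end{document}
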